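\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\wk}{\mathrm{wk}}
\newcommand{\id}{\mathrm{id}}
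\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Corner States and Interactions]{Reduction of the Periodic Table for Corner States by Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 81V70; Secondary 19K56, 46L60.}
\keywords{Corner states, interacting fermions, symmetric mass generation, $K$-theory}

\begin{abstract}
We prove that interactions reduce every infinite cyclic entry in the chiral rows of the periodic table for corner states to a finite group.
If the strong invariant of a corner is a multiple of an explicit power of two, then a symmetric interaction localized at the corner opens a gap, without symmetry breaking or topological order.
This holds in every dimension and codimension, and the powers of two are those predicted by field theory.
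The same construction trivializes the corresponding bulk phases.
In particular, sixteen copies of a three-dimensional time-reversal invariant topological superconductor are adiabatically connected to a product state.
For corners of dimension zero, we also prove that the divisibility condition is necessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The topology of a gapped free-fermion system can force its boundary to be gapless.
For flat boundaries, the possibilities are listed in Kitaev's periodic table \cite{Kit09}.
In a higher-order topological insulator the faces are also gapped, and the protected states lie on a hinge or a corner.
Hayashi \cite{Hay21} treated corners of any codimension $k$ in any dimension $n$.
He defined an invariant which obstructs a gap at the corner, and obtained a periodic table which depends only on the Altland--Zirnbauer class and on the dimension $m=n-k$ of the corner.
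Later work has provided index formulas \cite{Hay23}, the theory with point group symmetry \cite{OPS24,Hay25}, and a classification of first-order phases without translation invariance \cite{CS26}.
All of these results concern the one-particle approximation, and a basic question is which of the protected states survive when the particles interact.

Fidkowski--Kitaev \cite{FK10,FK11} found that the integer invariant of a class BDI chain survives only modulo $8$; see Bourne--Ogata \cite{BO21} for the operator algebraic classification of chains.
It is expected that such a reduction occurs for all chiral classes in all odd dimensions.
The best known case is the reduction of $\Z$ to $\Z_{16}$ for three-dimensional class DIII superconductors.
It was proposed on the basis of surface topological order and vortex condensation \cite{FCV13,WS14,MFCV14}, and is supported by nonlinear sigma models \cite{YX14,Kit15} and by anomaly and bordism computations \cite{KTTW15,Wit16,FH21}.
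Morimoto--Furusaki--Mudry \cite{MFM15} predicted the orders in all dimensions; see also \cite{QKS16}.
These arguments use effective field theory.
They do not show that a given lattice Hamiltonian can be gapped by an interaction, a phenomenon called {\em symmetric mass generation} \cite{WY22}.
To our knowledge, a microscopic proof of the reduction has been available only for chains.

The purpose of this paper is to prove the reduction in all dimensions and codimensions.
Consider one of the five chiral classes and an entry $\Z$ or $2\Z$ of Hayashi's table, and let $N$ be the integer in Table~\ref{table}.
Theorem~\ref{corner} states that, if the strong invariant is $N$ times an element of that entry, then a symmetric interaction localized at the corner produces a symmetric gapped ground state.
The interaction involves only the original fermions.
The case $k=1$ is that of a flat surface.
Theorem~\ref{bulk} states that, under the same condition, a bulk phase of dimension $m+1$ is adiabatically connected to a product state.
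The integers $N$ are the orders predicted in \cite{MFM15}.
For $m=0$, Theorem~\ref{converse} shows that they are optimal in every codimension.
For $m\geq 2$, we do not prove that a smaller number fails.

\begin{table}
\caption{The infinite cyclic entries in the chiral rows of the table of \cite{Hay21}, and the groups $\Z_N$ through which they factor in the presence of interactions. Here $m=n-k$. Increasing $m$ by $8$ multiplies $N$ by $16$.}
\label{table}
\begin{tabular}{|c||c|c|c|c|} \hline
AZ & $m=0$ & $m=2$ & $m=4$ & $m=6$ \\ \hline\hline
AIII & $\Z\to\Z_4$ & $\Z\to\Z_8$ & $\Z\to\Z_{16}$ & $\Z\to\Z_{32}$ \\ \hline
BDI & $\Z\to\Z_8$ & --- & $2\Z\to\Z_{16}$ & --- \\
DIII & --- & $\Z\to\Z_{16}$ & --- & $2\Z\to\Z_{32}$ \\
CII & $2\Z\to\Z_2$ & --- & $\Z\to\Z_{16}$ & --- \\
CI & --- & $2\Z\to\Z_4$ & --- & $\Z\to\Z_{32}$ \\ \hline
\end{tabular}
\end{table}

The proof starts from an idea of \cite{YX14,Kit15,MFM15}: gap the system by anticommuting masses which break time-reversal symmetry, and restore the symmetry by letting the masses fluctuate.
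We let Ising spins $\sigma$ on a coarse lattice determine a slowly varying mass, much as in the decorated domain wall states of \cite{CGLW13,CLV14}.
The fermions are then gapped for every $\sigma$, and we superpose their ground states $\Psi(\sigma)$.
The difficulty is that $\Psi(\sigma)$ is defined only up to a Berry phase.
We divide the fermions into two halves which an antilinear map $\theta$ exchanges, so that
\begin{equation}\label{idea}
	\sum_\sigma |\sigma\rangle\otimes\Psi(\sigma)\otimes\theta\Psi(\sigma)
\end{equation}
does not depend on these phases.
A similar cancellation is familiar from sign-free Monte Carlo methods \cite{WZ05}.
The state (\ref{idea}) is then exactly symmetric and is prepared by a quasi-local evolution, which gives the gap without any estimate on a strongly coupled field theory.

Definitions are collected in Sect.~\ref{Sect.2}.
In Sect.~\ref{Sect.3}, $K$-theory is used to bring a corner with divisible invariant into a normal form.
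The state (\ref{idea}) is constructed in infinite volume in Sect.~\ref{Sect.4}, and the main results are proved in Sect.~\ref{Sect.5}.

\section{Preliminaries}\label{Sect.2}
We write $O(r^{-\infty})$ for a bound which decays faster than every power of $r$.

\subsection{Chiral Classes and Their Invariants}\label{Sect.2.1}
Let $V$ be a finite-dimensional Hermitian space with a unitary $\Pi$ satisfying $\Pi^2=1$.
In class AIII there is no further structure, and we put $\eta=1$.
In classes BDI, DIII, CII and CI, there is also an antiunitary $\Xi$ with
\[
	\Xi^2=\epsilon,\qquad \Xi\Pi=\eta\,\Pi\Xi,
\]
where $(\epsilon,\eta)=(1,1)$, $(1,-1)$, $(-1,1)$ and $(-1,-1)$, respectively.
We fix one of these classes and denote it by $\spadesuit$.
A self-adjoint operator is {\em of class $\spadesuit$} if it anticommutes with $\Pi$ and with $\Xi$ (when present).
A {\em Hamiltonian} is a translation invariant operator $H$ of class $\spadesuit$ on $l^2(\Z^n;V)$ with smooth symbol.
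If $H$ is invertible, the value $h$ of its symbol at $(1,\ldots,1)$ is an invertible operator of class $\spadesuit$ on $V$.
In that case $V$ contains every irreducible representation of the above relations.

We use two groups of invariants, both denoted by $\cG$.
Let $i(\spadesuit)=1,3,5,-1$ for BDI, DIII, CII, CI.
\begin{itemize}
\item {\em Corner case, $d=m$.}
Let $\cV$ be a Hilbert space containing each irreducible representation of $(\Pi,\Xi)$ infinitely often.
Consider translation invariant operators of class $\spadesuit$ on $l^2(\Z^d;\cV)$ whose symbols are norm continuous families of Fredholm operators.
Their homotopy classes form the group $\cG=KO_{i(\spadesuit)-1}(C(\T^d))$ under direct sum, and invertible families represent zero (\cite{AS69} and Sect.~5.3 of \cite{Hay21}).
Families on smaller spaces define classes after adding an invertible family.
\item {\em Bulk case, $d=m+1$.}
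Invertible Hamiltonians on $\Z^d$, modulo homotopy and the addition of invertible constant Hamiltonians, form the group $\cG=KO_{i(\spadesuit)}(C(\T^d))/KO_{i(\spadesuit)}(\C)$ (\cite{BL16} and Sect.~5.2 of \cite{Hay21}).
\end{itemize}
In class AIII these groups are $K_0(C(\T^d))$ and $K_1(C(\T^d))$, for which we write $\cK$.
Forgetting $\Xi$ gives a map $c\colon\cG\to\cK$.

Let $\cG_j\subset\cG$ consist of the classes represented by symbols independent of the $j$-th variable, and let $\cG_\wk=\sum_j\cG_j$.
The {\em strong invariant} of a class is its image in $\cG/\cG_\wk$, which in both cases is the entry of the periodic table in column $m$.
Throughout, we assume that this entry is infinite cyclic, so that $m$ is even.
It is written $\Z$ or $2\Z$ according as its image under $c$ in $\cK/\cK_\wk\cong\Z$ has index one or two.

\subsection{Second Quantization}\label{Sect.2.2}
We attach to $V$ a real Hilbert space $V_\R$ with an action of a group $G$.
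In classes BDI and DIII, $V_\R$ is the fixed point set of $\Xi$ and $G$ is trivial.
In the other classes, $V_\R$ is the real space underlying $V$.
In class AIII, $G=U(1)$ acts by scalars, and in classes CII and CI, $G=SU(2)$ is the group of unit quaternions in the real algebra generated by $i$ and $\Xi$.
Let $\tau=\Pi$ if $\eta=1$ and $\tau=i\Pi$ if $\eta=-1$.
This is an orthogonal operator on $V_\R$ commuting with $G$.

For $\Lambda\subset\Z^n$, let $\cR=l^2(\Lambda;V_\R)$.
The algebra of observables $\cA=\Cl(\cR)$ is the graded $C^*$-algebra generated by odd self-adjoint elements $\gamma(f)$, real linear in $f\in\cR$, with $\gamma(f)^2=\|f\|^2$.
The group $G$ acts on $\cA$ by automorphisms.
Time reversal is the {\em antilinear} automorphism $T$ defined by $T(\gamma(f))=\gamma(\tau f)$; its square is trivial on even elements.
A state $\omega$ is {\em symmetric} if it is even and $G$-invariant and satisfies $\omega\circ T=\overline{\omega}$.

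For a skew-adjoint trace class operator $B$ on $\cR$, let $Q(B)=\frac14\sum_{a,b}B_{ab}\gamma(e_a)\gamma(e_b)$, where $\{e_a\}$ is an orthonormal basis.
Then $[Q(B),\gamma(f)]=\gamma(Bf)$ and $\|Q(B)\|\leq\|B\|_1$.
An orthogonal complex structure $J$ on $\cR$ defines the Fock state $\omega_J$.
It is pure and even, and its vector is annihilated by the elements $b(f)=\frac12(\gamma(f)-i\gamma(Jf))$.
If $\theta$ is the antilinear isomorphism induced by an orthogonal map $O$, then
\begin{equation}\label{conj}
	\omega_{J'}\circ\theta=\overline{\omega_J}\quad\text{for } J'=-OJO^{-1},
	\qquad \theta(Q(B))=Q(OBO^{-1}).
\end{equation}

\subsection{Interactions and Evolutions}\label{Sect.2.3}
Let $\cA_{x,r}$ be the subalgebra generated by the $\gamma(f)$ with $f$ supported within distance $r$ of $x$.
An element $a$ is {\em almost local} if $\dist(a,\cA_{x,r})=O(r^{-\infty})$.

\begin{definition}
An {\em interaction} is a bounded family $F=(F_x)_{x\in\Lambda}$ of even self-adjoint elements with $\dist(F_x,\cA_{x,r})=O(r^{-\infty})$ uniformly in $x$.
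It is {\em symmetric} if each $F_x$ is fixed by $G$ and $T$.
It is {\em confined} to a subset $C$ if $\|F_x\|=O(\dist(x,C)^{-\infty})$.
A pure state $\omega$ is a {\em gapped ground state} of $F$ if there is $\Delta>0$ such that
\begin{equation}\label{gap}
	\omega(a^*[F,a])\geq\Delta\bigl(\omega(a^*a)-|\omega(a)|^2\bigr)
\end{equation}
for all almost local $a$, where $[F,a]=\sum_x[F_x,a]$.
\end{definition}
Condition (\ref{gap}) says that the Hamiltonian in the GNS representation of $\omega$ has a nondegenerate ground state and a gap $\Delta$.
It is preserved under convex combinations of $F$.

Let $\chi_x$ be the projection onto the site $x$.
A skew-adjoint operator $A$ on $\cR$ with rapidly decaying matrix elements defines the interaction with terms $iQ(\frac12(\chi_xA+A\chi_x))$.
If $A$ is invertible, the Fock state of $A|A|^{-1}$ is a gapped ground state.
If $H$ is of class $\spadesuit$, then $A=iH$ acts on $\cR$, commutes with $G$ and anticommutes with $\tau$.
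It therefore defines a symmetric interaction, the {\em second quantization} $\widehat H$ of $H$.

We use the following consequence of Lieb--Robinson bounds \cite{NSY18,NSY19,KS22}.
Let $iK(s)$, $0\leq s\leq1$, be interactions with uniform bounds, whose terms are piecewise norm continuous in $s$.
For finite $X\subset\Lambda$, let $U^X_s$ solve $\partial_sU^X_s=\sum_{x\in X}K_x(s)U^X_s$ with $U^X_0=1$.
As $X$ increases to $\Lambda$, the automorphisms $\Ad U^X_s$ and their inverses converge pointwise to automorphisms $\alpha_s$ and $\alpha_s^{-1}$.
These preserve almost locality and, applied term by term, map interactions to interactions with bounds uniform in $s$.
Moreover, $\partial_s\alpha_s(a)=[K(s),\alpha_s(a)]$ for almost local $a$.
The same holds if qubits are added to some sites, since a qubit embeds in the even algebra of two fermion modes.

We call $\alpha_s$ an {\em evolution}, and say that it is {\em symmetric} if each $K_x(s)$ is fixed by $G$ and $T$.
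Symmetric evolutions give the usual equivalence relation between gapped phases \cite{BMNS12,KS22}.
If $\omega$ is a gapped ground state of $F$, then $\omega\circ\alpha_s^{-1}$ is one of $\alpha_s(F)$.
If $iK(s)$ is confined to $C$ uniformly in $s$, then $\alpha_1(F)-F$ is confined to $C$, by the formula for $\partial_s\alpha_s$.

\section{Divisible Classes and Flat Bands}\label{Sect.3}
In this section, we show that a class with divisible strong invariant is induced from class AIII with large multiplicity, and that at a corner it is carried by flat bands.

\subsection{Induction from Class AIII}\label{Sect.3.1}
Let $H$ be an operator of class AIII with fiber $(W,\Pi)$.
For $\spadesuit\neq\mathrm{AIII}$, we put
\[
	\rho(W)=W\oplus\overline W,\qquad \rho(H)=H\oplus(-\overline H),
\]
with the chiral symmetry $\Pi\oplus\eta\overline\Pi$ and with $\Xi(x,\bar y)=(\epsilon y,\bar x)$.
Then $\rho(H)$ is of class $\spadesuit$, and we obtain a homomorphism $\rho\colon\cK\to\cG$ mapping $\cK_\wk$ to $\cG_\wk$.
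In class AIII, let $\rho$ be the identity.

\begin{lemma}\label{double}
For $\spadesuit\neq\mathrm{AIII}$ and $H$ of class $\spadesuit$, there is an on-site unitary equivalence $\rho(c(H))\cong H\oplus H$ respecting $\Pi$ and $\Xi$.
\end{lemma}
\begin{proof}
Identify $\overline V$ with $V$ by $\bar y\mapsto\Xi y$.
Then $-\overline H$ and $\eta\overline\Pi$ become $H$ and $\Pi$, and the antiunitary on $\rho(V)$ becomes $(x,y)\mapsto(\Xi y,\Xi x)$.
The two summands are $\{(x,x)\}$ and $\{(ix,-ix)\}$.
\end{proof}

Let $D=\C^{2^{m/2+1}}$.
Since $m$ is even, there are $m+3$ mutually anticommuting self-adjoint unitaries $\Gamma_0,\ldots,\Gamma_{m+1},\Gamma_*$ on $D$.
We put
\[
	q=\begin{cases}2\dim D&\text{in classes AIII, BDI and DIII,}\\ \dim D&\text{in classes CII and CI.}\end{cases}
\]
Let $N=q$ in class AIII and for the entries $2\Z$, and let $N=2q$ for the other entries $\Z$.
These are the integers in Table~\ref{table}.
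We write $q\rho(W)$ for the direct sum of $q$ copies of $\rho(W)$.

\begin{lemma}\label{realform}
There is an identification of real Hilbert spaces
\[
	(q\rho(W))_\R\cong(W\otimes D)\oplus(W\otimes D)
\]
under which $i\,q\rho(H)$ acts on each summand as $iH\otimes1$, and $\tau$ acts on each summand as $\Pi\otimes1$ if $\eta=1$ and as $i\Pi\otimes1$ if $\eta=-1$.
The group $G$ commutes with $B\oplus B$ for every complex linear $B$.
\end{lemma}
\begin{proof}
This is clear in class AIII.
In classes BDI and DIII, we identify $\rho(W\otimes D)_\R$ with $W\otimes D$ through $x\mapsto(x,\bar x)/\sqrt2$ and take two copies.
In classes CII and CI, we identify $\rho(W\otimes D)_\R$ with $(W\otimes D)^{\oplus2}$ through $(x,\bar y)\mapsto(x,y)$.
The generators $i$ and $\Xi$ then act as $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(-y,x)$, and both commute with $B\oplus B$.
The formulas for $H$ and $\tau$ follow from $i\bar y=\overline{-iy}$.
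\end{proof}

Regrouping $\Z^d$ into cubes of side $\ell$ defines endomorphisms $\res_\ell$ of $\cG$ and $\cK$, which commute with $\rho$.

\begin{proposition}\label{divisible}
If the strong invariant of $y\in\cG$ lies in $N(\cG/\cG_\wk)$, then $\res_{2q}(y)=q\rho(z)$ for some $z\in\cK$.
\end{proposition}
\begin{proof}
Let $\spadesuit\neq\mathrm{AIII}$.
By Lemma~\ref{double}, $\rho c=2$.
Hence $\rho(\cK/\cK_\wk)$ has index two in an entry $\Z$ and index one in an entry $2\Z$.
In all classes, the definition of $N$ thus gives $y=q\rho(z_0)+\sum_jy_j$ with $y_j\in\cG_j$.
Regrouping in the $j$-th direction replaces a symbol independent of the $j$-th variable by $2q$ copies of itself.
Therefore $\res_{2q}(y_j)\in2q\cG\subset q\rho(\cK)$.
\end{proof}

\subsection{Flat Bands at the Corner}\label{Sect.3.2}
We now consider the corner case.

\begin{lemma}\label{lift}
A Fredholm family of class $\spadesuit$ which represents zero in $\cG$ becomes invertible after adding a norm continuous family of compact operators of class $\spadesuit$.
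\end{lemma}
\begin{proof}
The family is homotopic to an invertible one.
Consider the image of the homotopy in the quotient of $C(\T^m;B(\cV))$ by the compact-valued functions.
By subdividing it, it suffices to show the following: if $f$ and $f'$ are invertible elements of class $\spadesuit$ in the quotient with $\|f^{-1}f'-1\|<1$, and $f$ has an invertible lift $\tilde f$ of class $\spadesuit$, then so does $f'$.
Define $g=(f^{-1}f')^{1/2}$ by the binomial series.
It commutes with $\Pi$ and $\Xi$, and satisfies $\|g-1\|<1$ and $g^*f=fg$.
Hence $g^*fg=f'$.
By averaging over the symmetries, $g$ has a lift $\tilde g$ commuting with $\Pi$ and $\Xi$ with $\|\tilde g-1\|<1$.
Then $\tilde g^*\tilde f\tilde g$ is the required lift.
\end{proof}

Let $H$ be an invertible Hamiltonian on $\Z^k\times\Z^m$, let $\Lambda_\perp\subset\Z^k$ be an infinite set, and let $H^c$ be the compression of $H$ to $\Lambda=\Lambda_\perp\times\Z^m$.
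We regard $H^c$ as an operator on $l^2(\Z^m;\cV)$ with $\cV=l^2(\Lambda_\perp;V)$, and refer to $\{0\}\times\Z^m$ as {\em the corner}.

\begin{proposition}\label{flat}
Suppose that $H^c$ is a Fredholm family of class $q\rho(z)\in\cG$.
Then there exist
\begin{itemize}
\item a space $(W,\Pi)$ and a translation invariant projection $p$ on $l^2(\Z^m;W)$ with smooth symbol, commuting with $\Pi$,
\item orthogonal subspaces $\cV_b\cong V\oplus V$ and $\cV_0\cong q\rho(W)$ of $\cV$, invariant under $\Pi$ and $\Xi$ and supported on finitely many sites,
\item a translation invariant operator $H'$ of class $\spadesuit$ on $l^2(\Z^m;\cV)$,
\end{itemize}
with the following properties.
The matrix elements of $H'-H^c$ decay rapidly both off the diagonal and away from the corner.
If $P$ is the projection on $l^2(\Z^m;\cV_0)$ induced by $p$, then $H'$ is the direct sum of $h\oplus h$ on $l^2(\Z^m;\cV_b)$, zero on the range of $P$, and an invertible operator on the remaining orthogonal complement.
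\end{proposition}
\begin{proof}
Write $z=[p_+]-[p_-]$ with smooth projection-valued functions $p_\pm$ acting on spaces $W_\pm$.
Let $W=W_+\oplus W_-$, $\Pi=1\oplus(-1)$ and $p=p_+\oplus p_-$.
Let $\cV_b$ be the space of two sites.
Since $V$ contains every irreducible representation, $q\rho(W)$ embeds into the space of finitely many other sites.
The zero operator on the range of $P$ has class $q\rho(z)$.

Let $E$ be the projection onto the complement of $l^2(\Z^m;\cV_b)$ and the range of $P$.
The family $H^c$ differs from $(h\oplus h)\oplus0\oplus EH^cE$ by a compact family.
Hence $EH^cE$, considered on the range of $E$, has class zero.
This range is a trivial bundle with its symmetries.
Indeed, the complement of $\cV_b\oplus\cV_0$ contains $\cV_0^{\oplus\infty}$, and the map
\[
	(x_0,x_1,x_2,\ldots)\mapsto\bigl(x_0+Px_1,\ (1-P)x_1+Px_2,\ \ldots\bigr)
\]
is a unitary from $(1-P)\cV_0\oplus\cV_0^{\oplus\infty}$ to $\cV_0^{\oplus\infty}$.
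By Lemma~\ref{lift}, there is a compact family $C$ of class $\spadesuit$ such that $E(H^c+C)E$ is invertible on the range of $E$.
By taking a Fej\'er mean and a cutoff, we may assume that $C$ is a trigonometric polynomial supported on finitely many sites of $\Lambda_\perp$.
We put $H'=(h\oplus h)\oplus0\oplus E(H^c+C)E$.
\end{proof}

\section{Fluctuating Masses}\label{Sect.4}
In this section, we construct the state (\ref{idea}).
We first use auxiliary qubits and remove them in Sect.~\ref{Sect.4.3}.

\subsection{Slowly Varying Fields}\label{Sect.4.1}
For a positive integer $L$, let $\Sigma=L\Z^d$ and $\Omega=\{\pm1\}^\Sigma$.
Let $d\sigma$ be the uniform product measure on $\Omega$.

\begin{lemma}\label{field}
There is a map $\phi\colon\Z^d\times\Omega\to S^d\subset\R^{d+1}$, equivariant under translations by $2L\Z^d$, such that $\phi(x,\sigma)$ depends only on the spins within distance $C_dL$ of $x$ and
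\[
	\phi(x,-\sigma)=-\phi(x,\sigma),\qquad|\phi(x,\sigma)-\phi(y,\sigma)|\leq C_d|x-y|/L.
\]
The constant $C_d$ depends only on $d$.
\end{lemma}
\begin{proof}
Take the barycentric subdivision of the tiling of $\R^d$ by cubes of side $2L$.
Its vertex set is $\Sigma$.
Let $a(v)\in\{0,\ldots,d\}$ be the dimension of the face with center $v$, and let $\tilde\phi(\cdot,\sigma)$ be the simplexwise affine map with value $\sigma_ve_{a(v)}$ at $v$.
The vertices of a simplex have distinct values of $a$, so $|\tilde\phi|^2\geq1/(d+1)$ for every $\sigma$.
We put $\phi=\tilde\phi/|\tilde\phi|$.
\end{proof}

Let $\cE=l^2(\Z^d;W\otimes D)$, and let $\Phi(\sigma)$ be the multiplication operator on $\cE$ given by $\sum_{a=0}^d\phi_a(x,\sigma)\Gamma_a$, where $d\leq m+1$.
It is a self-adjoint unitary.
If $B$ acts on $l^2(\Z^d;W)$ and has rapidly decaying matrix elements, the Schur test gives
\begin{equation}\label{slow}
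	\sup_\sigma\|[B\otimes1,\Phi(\sigma)]\|\leq C_B/L.
\end{equation}

A family $B(\sigma)$ of operators on $\cE$ has {\em range $r$} if its $(x,y)$ matrix element vanishes for $|x-y|>r$ and depends only on the spins within distance $r$ of $x$.
A bounded family is {\em local} if it is approximated by families of range $r$ with norm error $O(r^{-\infty})$, uniformly in $\sigma$.
Local families form a $*$-algebra.
A {\em local path} is a path $B_s(\sigma)$ of class $C^1$ in $s$, for the supremum norm over $\sigma$, such that $B_s$ and $\partial_sB_s$ are local with bounds uniform in $s$.

\begin{lemma}\label{polar}
Let $p$ be a local projection, and let $M_s=pM_sp$ be a local path of skew-adjoint operators with $-M_s^2\geq\delta p$ for some $\delta>0$.
Then the polar part $J_s=M_s|M_s|^{-1}$ is a local path with $J_s^2=-p$.
\end{lemma}
\begin{proof}
After rescaling, $\|M_s\|\leq1$.
Then $B=p+M_s^2$ has norm at most $1-\delta$, and $J_s=M_s\sum_ja_jB^j$ with $0<a_j\leq1$.
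Truncate the series at $j=r$ and replace $M_s$ and $B$ by approximations of range $r$.
This gives a family of range $O(r^2)$ with error $O(r^{-\infty})$.
The differentiated series is treated in the same way.
\end{proof}

\subsection{Cancellation of Berry Phases}\label{Sect.4.2}
We regard $\cE$ as a real Hilbert space, with $\tau$ and with the action of $G$ on $\cE\oplus\cE$ as in Lemma~\ref{realform}.
We suppose that $\cE\oplus\cE$ is embedded in $\cR$ compatibly with $G$ and $\tau$, either on-site (bulk case) or through $\cV_0$ (corner case).

\begin{assumption}\label{data}
We are given the following complex linear operators on $\cE$.
\begin{enumerate}
\item A local projection $p$, independent of $\sigma$, and a constant on-site unitary $\kappa$, such that $p$, $\kappa$ and $\tau$ commute with each other.
\item A local path $J_s(\sigma)$ of skew-adjoint operators with $J_s^2=-p$ and $\kappa J_s=-J_s\kappa$, such that $J_0$ is independent of $\sigma$.
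\end{enumerate}
We write $\cP=p\cE$ and $\cR=\cP\oplus\cP\oplus\cR'$.
We are also given a complex structure $J'$ on $\cR'$ which commutes with $G$ and anticommutes with $\tau$.
\end{assumption}

Let $\omega_{s,\sigma}$ be the Fock state of $J_s(\sigma)\oplus J_s(\sigma)\oplus J'$, and write $\omega_0=\omega_{0,\sigma}$.
Let $\cB=\bigotimes_{v\in\Sigma}M_2(\C)$, with Pauli matrices $X_v$ and $Z_v$.
The $Z_v$ generate $C(\Omega)$.
We let $G$ act trivially on $\cB$, and put $T(X_v)=X_v$ and $T(Z_v)=-Z_v$.
Let $\omega_+$ be the product state with $X_v=1$.
We consider the condition
\begin{equation}\label{equiv}
	\tau J_s(\sigma)\tau^{-1}=-J_s(-\sigma)\quad\text{for all }\sigma.
\end{equation}

\begin{proposition}\label{main}
Under Assumption~\ref{data}, there is an evolution $\alpha_s$ of $\cB\otimes\cA$ with $G$-invariant generators $K_x(s)\in C(\Omega;\cA)$, $x\in\Z^d$, such that the state $\psi=(\omega_+\otimes\omega_0)\circ\alpha_1^{-1}$ has the following properties.
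\begin{enumerate}
\item If $J_1(\sigma)$ is independent of $\sigma$, then $\psi=\omega_+\otimes\omega_{1,\sigma}$.
\item If (\ref{equiv}) holds for $s=1$, then $\psi$ is symmetric.
\item If (\ref{equiv}) holds for all $s$, then the evolution is symmetric.
\end{enumerate}
\end{proposition}
\begin{proof}
{\em The evolution.}
Let $\xi=\frac12J_s\partial_sJ_s$ be Kato's generator of parallel transport.
It is skew-adjoint, commutes with $\kappa$, and satisfies $\xi=p\xi p$ and $[\xi,J_s]=\partial_sJ_s$.
We put
\[
	\xi_x=\tfrac12(p\chi_x\xi+\xi\chi_xp),\qquad K_x=Q(\xi_x\oplus\xi_x).
\]
The $\xi_x$ act on $\cP$, have bounded rank, and sum strongly to $\xi$.
Replacing $p$ and $\xi$ by approximations of range $r$ changes $\xi_x$ by $O(r^{-\infty})$ in trace norm.
Hence $iK$ is an interaction on $\cB\otimes\cA$.
It is $G$-invariant by Lemma~\ref{realform}.
If (\ref{equiv}) holds for all $s$, then $\tau\xi_x(\sigma)\tau^{-1}=\xi_x(-\sigma)$, which proves (3).

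Let $\cA_1$ and $\cA_2$ be the Clifford algebras of the two copies of $\cP$, and let $\theta\colon\cA_1\to\cA_2$ be the antilinear isomorphism induced by $\kappa$.
It commutes with $T$.
By (\ref{conj}) and $\kappa J_s=-J_s\kappa$, we have
\begin{equation}\label{theta}
	\omega_{s,\sigma}(\theta(a))=\overline{\omega_{s,\sigma}(a)}\qquad(a\in\cA_1),
\end{equation}
and $K_x=K^1_x+\theta(K^1_x)$ with $K_x^1=Q(\xi_x\oplus0)$.
Even elements of $\cA_1$ commute with $\cA_2$.
Therefore the approximating unitaries at $s=1$ have the form
\[
	U^X(\sigma)=u^X(\sigma)\,\theta(u^X(\sigma)),
\]
where $u^X(\sigma)$ is the even unitary of $\cA_1$ generated by $K^1$.
On $C(\Omega;\cA)$, the automorphism $\alpha_1$ acts at each $\sigma$ by the Bogoliubov transformation $\alpha_{1,\sigma}$ generated by $\xi\oplus\xi$.
Since $[\xi,J_s]=\partial_sJ_s$, we have $\omega_0\circ\alpha_{1,\sigma}^{-1}=\omega_{1,\sigma}$.

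{\em A formula for $\psi$.}
For a finite set $S\subset\Sigma$, let $X_S=\prod_{v\in S}X_v$, and let $\sigma^S$ be $\sigma$ with the spins in $S$ reversed.
By applying the evolution generated by $K^1$ to $X_S$, we see that the limit
\[
	w_S(\sigma)=\lim_Xu^X(\sigma)u^X(\sigma^S)^*
\]
exists uniformly in $\sigma$.
It is an even unitary $w\in\cA_1$ which satisfies
\begin{equation}\label{adm}
	\omega_{1,\sigma}(waw^*)=\omega_{1,\sigma^S}(a)\qquad(a\in\cA_1).
\end{equation}
We call any even unitary of $\cA_1$ satisfying (\ref{adm}) {\em admissible} for $(\sigma,S)$, and write $\widehat w=w\theta(w)$.
We have $\alpha_1(X_S)=\widehat w_SX_S$.
For $b\in C(\Omega;\cA)$, it follows that $\alpha_1^{-1}(bX_S)=\alpha_1^{-1}(b\,\widehat w_S^{\,*})X_S$.
Since $X_S=1$ in the state $\omega_+$, we obtain
\begin{equation}\label{formula}
	\psi(bX_S)=\int_\Omega\omega_{1,\sigma}\bigl(b(\sigma)\,\widehat w_S(\sigma)^*\bigr)\,d\sigma .
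\end{equation}
The elements $bX_S$ span a dense subspace of $\cB\otimes\cA$.

{\em Independence of phases.}
We claim that the integrand of (\ref{formula}) does not change if $w_S(\sigma)$ is replaced by any other admissible unitary.
Let $w$ and $w'$ be admissible, and let $y=w'w^*$.
Then $\Ad y$ preserves the restriction of $\omega_{1,\sigma}$ to $\cA_1$.
This restriction is pure, so $\lambda=\omega_{1,\sigma}(y)$ has modulus one.
By (\ref{theta}), $\omega_{1,\sigma}(\theta(y))=\bar\lambda$.
Hence the unitaries $y$ and $\theta(y)$ multiply the GNS vector of $\omega_{1,\sigma}$ by $\lambda$ and $\bar\lambda$, respectively.
Their product $\widehat{w'}\,\widehat w^{\,*}$ fixes this vector, which proves the claim.

If $J_1$ is independent of $\sigma$, then $w=1$ is admissible, and (\ref{formula}) gives (1).

Suppose that (\ref{equiv}) holds for $s=1$.
By (\ref{conj}), $\omega_{1,\sigma}\circ T=\overline{\omega_{1,-\sigma}}$.
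Hence $T(w_S(-\sigma))$ is admissible for $(\sigma,S)$.
Since $T$ commutes with $\theta$, the claim gives
\[
	\psi(T(bX_S))=\int_\Omega\omega_{1,\sigma}\Bigl(T\bigl(b(-\sigma)\,\widehat w_S(-\sigma)^*\bigr)\Bigr)d\sigma=\overline{\psi(bX_S)}.
\]
The state $\psi$ is even and $G$-invariant because $\omega_0$ and the generators are.
This proves (2).
\end{proof}

\subsection{Removal of the Qubits}\label{Sect.4.3}
Let $h$ be an invertible operator of class $\spadesuit$ on $V$.
A {\em block} is a copy of $V_\R\oplus V_\R$ with the Hamiltonian $h\oplus h$.
Let $\widetilde\cA$ be the Clifford algebra of the sum of $\cR$ and one block for each $v\in\Sigma$.

\begin{corollary}\label{fermionic}
There is an evolution of $\widetilde\cA$ with $G$-invariant generators for which (1)--(3) of Proposition~\ref{main} hold, with $\omega_+$ replaced by the ground state of the blocks.
In the corner case, it is confined to the corner.
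\end{corollary}
\begin{proof}
The Clifford algebra of a block is a matrix algebra.
Let $\pi_0$ and $\pi_1$ be the rank one projections onto the ground states of $h\oplus h$ and $-(h\oplus h)$.
They are orthogonal and are fixed by $G$ and $T$.
Let $y$ be a partial isometry from $\pi_1$ to $\pi_0$.
It is a multiple of the product of $\dim V_\R$ annihilation operators, so it is even.
The group $G$ acts on $\C y$ by a character.
This character is real because $G$ commutes with the antilinear map $T$, and hence is trivial because $G$ is connected.
We choose the phase of $y$ so that $T(y)=y$.
Then $X_v=\pi_0-\pi_1$ and $Z_v=i(y-y^*)$ are Pauli matrices on the range of $E_v=\pi_0+\pi_1$, and transform as in Sect.~\ref{Sect.4.2}.

Compression by all the $E_v$ defines a unital completely positive map $\Psi\colon\widetilde\cA\to\cB\otimes\cA$ which commutes with $G$, $T$ and the grading.
It satisfies $\Psi(ab)=\Psi(a)\Psi(b)$ whenever $a$ or $b$ lies in the algebra generated by $\cA$ and the $Z_v$.
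The initial state on $\widetilde\cA$ is $(\omega_+\otimes\omega_0)\circ\Psi$.

In $\widetilde\cA$, the $Z_v$ have spectrum $\{0,\pm1\}$.
We extend $K_x(\sigma)$ to a function $\widetilde K_x$ on $\{0,\pm1\}^\Sigma$ by averaging over the two signs at each vertex where the spin is $0$.
This preserves the locality bounds and the symmetries, and $\Psi(\widetilde K_x)=K_x$.
The evolution $\widetilde\alpha_s$ generated by $\widetilde K$ thus satisfies $\Psi\circ\widetilde\alpha_s=\alpha_s\circ\Psi$.
Hence the evolved state is $\psi\circ\Psi$, and the assertions follow from Proposition~\ref{main}.
\end{proof}

\section{Corner States and Interactions in the Chiral Classes}\label{Sect.5}

\subsection{Setup}\label{Sect.5.1}
Let $H$ be an invertible Hamiltonian of class $\spadesuit$ on $\Z^n$, let $n=k+m$ with $k\geq1$, and let $H^c$ be its compression to $\Lambda_\perp\times\Z^m$ as in Sect.~\ref{Sect.3.2}.

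\begin{assumption}\label{sgc}
The symbol of $H^c$ is Fredholm at every point of $\T^m$.
\end{assumption}

For a half-line, this follows from the invertibility of $H$.
For the convex and concave sectors of $\Z^2$ and for the orthants $(\Z_{\geq0})^k$, it follows from the spectral gap conditions of \cite{Hay21}, which require the adjacent boundaries of codimension $k-1$ to be gapped.
The class $\I(H)\in\cG$ of $H^c$ is the gapless corner invariant of \cite{Hay21}.
If it is nonzero, no translation invariant one-particle perturbation of class $\spadesuit$ localized at the corner makes $H^c$ invertible.

\subsection{Gapping the Corner}\label{Sect.5.2}
The following is the main result of this paper.

\begin{theorem}\label{corner}
Under Assumption~\ref{sgc}, suppose that the strong invariant of $\I(H)$ lies in $N(\cG/\cG_\wk)$.
Then there is a symmetric interaction $F$, confined to the corner and invariant under a finite index subgroup of $\Z^m$, such that $\widehat{H^c}+F$ has a symmetric gapped ground state.
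This state is obtained from the ground state of a gapped quadratic interaction by an evolution confined to the corner.
\end{theorem}
\begin{proof}
By Proposition~\ref{divisible}, after enlarging the unit cell along the corner we may assume that $\I(H)=q\rho(z)$.
We take $W$, $p$ and $H'$ from Proposition~\ref{flat}, and write $p$ also for $p\otimes1$ on $\cE=l^2(\Z^m;W\otimes D)$.
By Lemma~\ref{realform}, the real space attached to the range of $P$ is $\cP\oplus\cP$.

Let $d=m$ in Lemma~\ref{field}, so that $\Phi(\sigma)$ involves only $\Gamma_0,\ldots,\Gamma_m$.
We put
\[
	Y_s(\sigma)=\cos\tfrac{\pi s}2\,\Gamma_{m+1}+\sin\tfrac{\pi s}2\,\Phi(\sigma),\qquad M_s(\sigma)=i\,pY_s(\sigma)p.
\]
Since $Y_s$ is a self-adjoint unitary, (\ref{slow}) gives
\[
	-M_s^2=p-pY_s(1-p)Y_sp\geq\bigl(1-\|[p,Y_s]\|^2\bigr)p\geq\tfrac12p
\]
for all $s$ and $\sigma$, once $L$ is large.
Let $J_s$ be the polar part of $M_s$, which is a local path by Lemma~\ref{polar}.
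We have $J_0=i\Gamma_{m+1}p$, and $\kappa=1\otimes\Gamma_*$ anticommutes with $J_s$.
We use the copies of $\cV_b$ over the points of $\Sigma$ as blocks.
On the complement $\cR'$ of these blocks and of $\cP\oplus\cP$, we take for $J'$ the polar part of $iH'$.
Then Assumption~\ref{data} is satisfied.
The operator $J_1(\sigma)$ commutes with $\tau$ and is odd in $\sigma$, so (\ref{equiv}) holds for $s=1$.

The operator $iH'+(J_0\oplus J_0)$ is invertible and commutes with $G$.
Let $F^0$ be the quadratic interaction which it defines.
Its gapped ground state is the initial state in Corollary~\ref{fermionic}, and $F^0-\widehat{H^c}$ is confined to the corner.
By that corollary, there is a $G$-invariant evolution $\alpha_s$, confined to the corner, which carries this state to a symmetric state $\omega$.
Thus $\omega$ is a gapped ground state of the $G$-invariant interaction $F^1=\alpha_1(F^0)$, and $F^1-\widehat{H^c}$ is confined to the corner.

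Since $\omega$ is symmetric, it also satisfies (\ref{gap}) for $T(F^1)$, and therefore for $\frac12(F^1+T(F^1))$.
We put
\[
	F=\tfrac12\bigl(F^1+T(F^1)\bigr)-\widehat{H^c}.
\]
This is symmetric, and it is confined to the corner because $T$ fixes the terms of $\widehat{H^c}$.
The whole construction is invariant under $2L\Z^m$.
\end{proof}

No condition on the weak invariants is needed, since they are removed by enlarging the unit cell.
The last assertion of the theorem is the sense in which the gapped corner has no topological order.

\subsection{Trivializing the Bulk}\label{Sect.5.3}
We next consider the bulk case, where $d=m+1$ is odd.

\begin{theorem}\label{bulk}
Let $H$ be an invertible Hamiltonian of class $\spadesuit$ on $\Z^d$ whose strong invariant lies in $N(\cG/\cG_\wk)$.
After enlarging the unit cell and adding an invertible constant Hamiltonian, there is a symmetric evolution which carries the ground state of $\widehat H$ to the ground state of an invertible constant Hamiltonian, which is a product state.
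The two second quantized Hamiltonians are joined by a path of symmetric interactions having symmetric gapped ground states with a uniform gap.
\end{theorem}
\begin{proof}
By Proposition~\ref{divisible}, after enlarging the unit cell and adding constant Hamiltonians, $H$ is homotopic to the sum of $q\rho(H_0)$ and a constant Hamiltonian.
Here $H_0$ is an invertible Hamiltonian of class AIII on $l^2(\Z^d;W)$.
We may take the homotopy smooth.
The generator $\frac12J\partial_sJ$ formed from its polar parts commutes with $G$ and $\tau$, so its second quantization generates a symmetric evolution connecting the ground states.
It remains to treat $q\rho(H_0)$.

Let $H_1$ be an invertible constant Hamiltonian of class AIII with fiber $W$, and let $H_s=(1-s)H_0+sH_1$.
This path need not be invertible.
In the manner of the product construction in Sect.~5.7 of \cite{Hay21}, we put
\[
	M_s(\sigma)=i\bigl(H_s\otimes1+\sin(\pi s)\,\Pi\,\Phi(\sigma)\bigr)
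\]
on $\cE$, where now $\Phi$ involves $\Gamma_0,\ldots,\Gamma_{m+1}$.
Since $\Pi$ anticommutes with $H_s$ and commutes with $\Phi$,
\[
	-M_s^2=H_s^2\otimes1+\sin^2(\pi s)+\sin(\pi s)\,\Pi\,[\Phi,H_s\otimes1].
\]
As $H_0$ and $H_1$ are invertible, the sum of the first two terms has a positive lower bound independent of $s$.
By (\ref{slow}), the same is true of $-M_s^2$ for large $L$.
Let $J_s$ be the polar part of $M_s$, let $p=1$, and let $\kappa=\Pi\otimes\Gamma_*$.
Then $\kappa$ commutes with $\tau$ and anticommutes with both terms of $M_s$, so Assumption~\ref{data} is satisfied.
Moreover, $\tau M_s(\sigma)\tau^{-1}=-M_s(-\sigma)$, and $M_1$ is independent of $\sigma$.

We add a block at every site.
By Lemma~\ref{realform} and (1) and (3) of Corollary~\ref{fermionic}, a symmetric evolution carries the ground state of $q\rho(H_0)$ and the blocks to that of $q\rho(H_1)$ and the blocks.
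This proves the first assertion.

Let $\alpha_s$ be the concatenated evolution.
For the second assertion, follow $\alpha_s(\widehat H)$ and then the line segment from $\alpha_1(\widehat H)$ to the final constant Hamiltonian.
The two ends of this segment have the same gapped ground state, so (\ref{gap}) holds along it.
\end{proof}

\begin{corollary}\label{sixteen}
Let $H$ be an invertible operator of class DIII on $l^2(\Z^3;V)$ with rapidly decaying matrix elements, not necessarily translation invariant.
After adding an invertible constant Hamiltonian, the ground state of sixteen copies of $H$ is carried to a product state by a symmetric evolution.
\end{corollary}
\begin{proof}
Here $m=2$ and $q=8$, and sixteen copies of $H$ are equivalent to $q\rho(c(H))$ by Lemma~\ref{double}.
The treatment of $q\rho(H_0)$ in the previous proof does not use translation invariance.
\end{proof}

\subsection{Corners of Dimension Zero}\label{Sect.5.4}
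When $m=0$, the infinite cyclic entries occur in classes AIII, BDI and CII, and the invariant is $\I(H)=\Tr(\Pi|_{\Ker H^c})$.
In this case, Theorem~\ref{corner} has a converse.
The algebraic obstruction is that of \cite{FK11}; we show that every ground state sees it.

\begin{theorem}\label{converse}
Let $n=k$, let $\spadesuit$ be AIII, BDI or CII, and suppose that Assumption~\ref{sgc} holds.
There is a symmetric interaction $F$ confined to the corner such that $\widehat{H^c}+F$ has a symmetric gapped ground state if and only if $\I(H)$ lies in $4\Z$, $8\Z$ or $4\Z$, respectively.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{corner}.
Conversely, let $\omega$ be such a state.
Let $A=iH^c$ on $\cR$, let $\cR_0=\Ker A$, and let $\nu=\Tr(\tau|_{\cR_0})$.
Then $\nu=\I(H)$ in class BDI and $\nu=2\I(H)$ in the other two classes.
We must show that $\nu\in8\Z$.

On $\cR_0^\perp$, we have $|A|\geq\lambda$ for some $\lambda>0$.
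We regard $\cR_0^\perp$ as a complex Hilbert space through $J=A|A|^{-1}$, and define an operator $0\leq\varrho\leq1$ by $\langle f,\varrho g\rangle=\omega(b(f)^*b(g))$.
We first show that $\varrho$ is of trace class.

The sum $F=\sum_xF_x$ converges to an even almost local element.
Hence $\|[F,\gamma(f)]\|\leq\mathrm{const}\cdot\|(1+|x|)^{-k}f\|$, and so $\|[F,b(f)]\|^2\leq\langle f,Cf\rangle$ for a positive trace class operator $C$.
We have $[\widehat{H^c},b(f)]=-b(|A|f)$, and (\ref{gap}) extends by continuity to $a=b(f)$.
It gives
\[
	\mathrm{Re}\langle f,\varrho|A|f\rangle\leq\langle f,\varrho f\rangle^{1/2}\|[F,b(f)]\|
	\leq\frac\lambda2\langle f,\varrho f\rangle+\frac1{2\lambda}\langle f,Cf\rangle.
\]
With $Y=|A|-\lambda/2\geq\lambda/2$, this reads $Y\varrho+\varrho Y\leq C/\lambda$.
Therefore
\[
	\varrho=\int_0^\infty e^{-tY}(Y\varrho+\varrho Y)e^{-tY}dt\leq\frac1\lambda\int_0^\infty e^{-tY}Ce^{-tY}dt
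\]
is of trace class.

In the GNS space of $\omega$, let $\cN$ be the common kernel of the $b(f)$ for $f\in\cR_0^\perp$.
Let $b_j$ be the annihilation operators of an orthonormal basis, and choose $j_0$ with $\sum_{j>j_0}\omega(b_j^*b_j)<1$.
The $b_j^*b_j$ are commuting projections, so some nonzero vector is annihilated by all $b_j$ with $j>j_0$.
Applying to it a maximal product of the remaining $b_j$ which does not annihilate it, we see that $\cN\neq0$.

The algebra $\Cl(\cR_0)$ preserves $\cN$.
A submodule $\cN'\subset\cN$ generates an $\cA$-invariant subspace whose intersection with $\cN$ is $\cN'$, since the ranges of the creation operators are orthogonal to $\cN$.
As $\omega$ is pure, $\cN$ is an irreducible $\Cl(\cR_0)$-module.

Since $\omega$ is symmetric and $\tau^2=1$, the grading and $T$ are implemented by commuting involutions $\widehat P$ and $\widehat T$, which are unitary and antiunitary, respectively.
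They preserve $\cN$, because $T(b(f))=b(\tau f)$.
Take an orthonormal basis of $\cR_0$ consisting of eigenvectors of $\tau$.
The elements $\gamma(f)$ for $\tau f=f$ and $i\gamma(f)$ for $\tau f=-f$ commute with $\widehat T$, and generate a real Clifford algebra of signature $\nu$.
Its irreducible complex module $\cN$ has a grading, so $\nu$ is even.
It has a real structure, so $\nu\equiv0$ or $2\bmod8$.
Finally, $\widehat P$ acts on $\cN$ as a real multiple of the volume element, which must therefore have square $+1$.
This excludes $\nu\equiv2\bmod8$.
\end{proof}

\begin{remark}
For $m\geq2$, the bordism computations of \cite{KTTW15,FH21} and the analysis of \cite{MFM15} predict that the integers $N$ are also minimal.
Proving this requires an invariant of interacting states in higher dimensions, which we have not constructed.
We also note that our interactions decay faster than every power but need not have finite range, and that (\ref{gap}) asserts uniqueness of the ground state only within its GNS representation.
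\end{remark}

\end{document}
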